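\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\lv}{lv}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title{Local tabularity in modal logic: a structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the frames of all locally tabular normal modal logics with finitely many unary modalities. Such a logic is locally tabular iff its frames have bounded \emph{flip rank}, a depth parameter that we introduce, iff they avoid two explicit kinds of finite configurations. This extends the Segerberg--Maksimova theorem to arbitrary normal logics, and in particular to all extensions of $\msf{MS4}$. It follows that the free algebras of a locally finite variety of modal algebras always have elementary size. Above $\msf{KTB}$ the criterion amounts to bounded shrub-depth. Above $\msf{S5}_2$, $\msf{MS4}[2]$ and $\msf{MS4B}[3]$ it amounts to the reducible path property, and both depth bounds are optimal. Finally, we give a locally tabular logic of infinite modal depth.
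\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Segerberg--Maksimova theorem (\cite{Seg71}, \cite{Mak75}) says that the locally tabular transitive logics are those of finite depth. It thereby explains local finiteness of a variety by the shape of its frames: they consist of clusters arranged in boundedly many layers.

Much work has gone into finding a similar explanation for other logics. Shapirovsky and Shehtman \cite{SS16} showed that finite depth and the \emph{reducible path property} are always necessary, although together they are not sufficient \cite{SS24}. They also expressed local tabularity as a uniform bound on refinements of partitions, which leaves open which frames admit such a bound. Bezhanishvili and Meadors \cite{BM23} took up the problem for monadic $\msf{S4}$, denoted $\msf{MS4}$. They showed that already in depth $2$ it contains the problem for the fusion $\msf{S5}_2$, which they record as open along with the problem for $\msf{KTB}$. Meadors \cite{Mea24} then proved that the two necessary conditions suffice above $\msf{MS4}$ with Casari's axiom, and above $\msf{MS4B}[2]$, the depth $2$ logic with the Barcan axiom. The case of $\msf{MS4B}[3]$ was left unresolved.

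We give a structural criterion for all normal logics with finitely many unary modalities. To \emph{flip} a relation is to divide the frame into finitely many parts and complement the relation between chosen pairs of parts. Suppose we flip a frame, using boundedly many parts, so that the result has bounded depth, and then treat each cluster of the result in the same way. A class has \emph{bounded flip rank} if a bounded number of such rounds reduces each of its frames to single points. Our main result (Theorems~\ref{thm:classes} and~\ref{thm:main}) is that \emph{a logic is locally tabular iff its frames have bounded flip rank}. We also identify the finite subframes that obstruct this.

Several general facts follow (Corollary~\ref{cor:general}). The free algebras of a locally finite variety of modal algebras grow no faster than a tower of exponentials of fixed height. Local tabularity of the logic of a class of Kripke frames depends only on its finite subframes, and it survives the addition of modalities for complements and intersections of the relations. For $\msf{KTB}$ we obtain a criterion in terms of shrub-depth (Theorem~\ref{thm:ktb}). For $\msf{S5}_2$, $\msf{MS4}[2]$ and $\msf{MS4B}[3]$ we obtain a syntactic criterion (Theorem~\ref{thm:rp}), which fails for $\msf{MS4}[3]$ and $\msf{MS4B}[4]$ (Theorem~\ref{thm:sharp}). A single flip also settles, in the negative, the question of whether local tabularity implies finite modal depth (Theorem~\ref{thm:md}). For that question see \cite{She16} and \cite{Sha25}; it is recorded as open in \cite{KKW26}.

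Our methods draw on structural graph theory. Flip rank combines the idea behind SC-depth and flipdepth of undirected graphs (\cite{Gan19}, \cite{DMT24}) with the recursion on strong components in Eggan's cycle rank \cite{Egg63}. For undirected graphs, our description of the obstructions is essentially M\"ahlmann's theorem \cite{Mah25}, which we do not use. The directed case is different in kind, because every bipartite graph, oriented from one side to the other, has bounded flip rank. In particular, the classes we must describe need not be stable in the model-theoretic sense. We nevertheless borrow from the study of monadically stable graphs (\cite{Gaj23}, \cite{PT25}) the idea of constructing flips one radius at a time over an elementary substructure.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:rank} introduces a sufficient condition and a necessary condition for local tabularity, and Section~\ref{sec:main} proves that they coincide. Section~\ref{sec:app} contains the applications to particular logics, and Section~\ref{sec:concl} lists some questions.

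\section{Preliminaries}\label{sec:prelim}

\subsection{Frames, paths, and depth}

Fix finitely many unary modalities $\lozenge_i$ ($i\in I$). Logics are normal. A logic is \emph{locally tabular} if for each $n$ it has finitely many nonequivalent formulas in $n$ variables, that is, if its variety is locally finite. We refer to \cite{CZ97} for background.

By a \emph{frame} we mean a Kripke frame $(X,(R_i)_{i\in I})$. We put $\Sigma=\mathcal P(I)$ and encode the relations by the function
\[
\rho:X^2\to\Sigma,\qquad \rho(x,y)=\{i: xR_iy\}.
\]
A \emph{subframe} is the restriction of a frame to an arbitrary subset, with which we identify it. The logic of a class $\C$ of frames is $\Log\C$. For a logic $L$, let $\D(L)$ be the class of frames underlying the descriptive frames for $L$, that is, the ultrafilter frames of $L$-algebras. These need not validate $L$, but $\Log\D(L)\subseteq L$.

\begin{definition}
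Let $D$ be a binary relation on a set.
\begin{enumerate}
\item A \emph{path} is a finite or infinite sequence $x_0,x_1,\dots$ of distinct points with $x_jDx_{j+1}$. Its \emph{length} is its number of steps. A \emph{subpath} is a subsequence that is again a path.
\item A path is \emph{irreducible} if $x_iDx_j$ implies $j\le i+1$. It is \emph{$w$-progressive} if $x_jDx_i$ implies $j\le i+w$.
\item A \emph{cluster} is a class of mutually reachable points. Reachability orders the clusters, and the \emph{depth} of $D$ is the supremum of the sizes of finite chains of clusters.
\end{enumerate}
\end{definition}

A shortest path between two points within a given subset is irreducible, and so is a shortest subpath between two points of a path. Subpaths of $w$-progressive paths are $w$-progressive.

\begin{lemma}\label{lem:chain}
If $D$ has a chain of $h$ clusters and no irreducible path of length $d$, then it has a $d$-progressive path with at least $h$ points.
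\end{lemma}

\begin{proof}
Take a walk through the chain. It never returns to a cluster that it has left. Replace its portion in each cluster by a shortest path with the same ends. The result has at most $d$ points in each cluster, and an edge from a later to an earlier point stays within one cluster.
\end{proof}

\subsection{Tuned partitions}

A partition, with equivalence relation $\sim$, is \emph{tuned} for a relation $R$ if $x'\sim x$ and $xRy$ imply $x'Ry'$ for some $y'\sim y$. It is tuned in a frame if it is tuned for every $R_i$. In that case,
\begin{equation}\label{eq:single}
x\sim x' \text{ implies } \rho(x,y)=\rho(x',y)\text{ whenever $\{y\}$ is a block.}
\end{equation}
A class $\C$ is \emph{$\tau$-tunable}, for a nondecreasing $\tau:\omega\to\omega$, if every partition of a member of $\C$ into at most $m$ blocks has a tuned refinement with at most $\tau(m)$ blocks. It is \emph{uniformly tunable} if this holds for some $\tau$. We recall the proof of the following criterion because we need the bound it gives.

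\begin{lemma}[\cite{SS16}]\label{lem:tuned}
$\Log\C$ is locally tabular iff $\C$ is uniformly tunable.
\end{lemma}

\begin{proof}
If $\Log \C$ is locally tabular, then $m$ blocks generate a subalgebra of bounded size, whose atoms form a tuned refinement. Conversely, let $\C$ be $\tau$-tunable. Factoring by a tuned partition, every model in $n$ variables on a member of $\C$ maps p-morphically onto a model with at most $\tau(2^n)$ points. So there are at most $2^u$ nonequivalent formulas in $n$ variables, where $u$ is the number of isomorphism types of pointed models of at most that size.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $L$ be locally tabular. The finite subframes of Kripke frames for $L$ and of members of $\D(L)$ form a uniformly tunable class.
\end{lemma}

\begin{proof}
The Kripke frames for $L$ are $\tau$-tunable for some $\tau$. Let $G$ be a subframe of such a frame $H$. Given a partition of $G$ into $m$ blocks, add the block $H-G$, refine in $H$, and restrict to $G$. The result is tuned in $G$ and has at most $\tau(m+1)$ blocks.

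Now let $G$ be a finite subframe of a descriptive frame for $L$. Choose finitely many clopen sets that separate the points of $G$ and include, for all $x,y\in G$ with $\neg(xR_iy)$, a set $U\ni y$ with $x\notin\lozenge_iU$. They generate a finite algebra, whose dual is a Kripke frame for $L$. Sending each point to the atom containing it embeds $G$ as a subframe of this dual.
\end{proof}

\section{Flip rank and patterns}\label{sec:rank}

\subsection{A sufficient condition}

\begin{definition}
A \emph{$k$-template} on a frame $X$ is a function $f:X^2\to\Sigma$ of the form $f(x,y)=\gamma(c(x),c(y))$, where $c$ is a coloring of $X$ with at most $k$ colors. The \emph{flip} by $f$ is the relation
\[
D_f=\{(x,y): x\ne y\text{ and }\rho(x,y)\ne f(x,y)\}.
\]
The \emph{$f$-clusters} of $Z\subseteq X$ are the clusters of the restriction of $D_f$ to $Z$. If there is only one, $Z$ is \emph{$f$-connected}.
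\end{definition}

\begin{definition}
Let $\T(k,0)$ consist of the frames with at most one point. Let $\T(k,n+1)$ consist of the frames having a $k$-template $f$ such that
\begin{enumerate}
\item $D_f$ has depth at most $k$, and
\item every $f$-cluster, as a subframe, belongs to $\T(k,n)$.
\end{enumerate}
These classes increase with $k\geq 1$ and $n$. The \emph{flip rank} of a frame is the least $n\ge1$ such that it belongs to $\T(n,n)$, and is infinite if there is no such $n$.
\end{definition}

For example, a transitive unimodal frame of depth $h$ belongs to $\T(h,2)$. The constant template $\varnothing$ produces its usual clusters, and the constant template $I$ splits each of them into points.

Suppose $f$ witnesses membership in $\T(k,n+1)$. The \emph{level} $\lv(x)\le k$ of a point is the largest size of a chain of $f$-clusters beginning with that of $x$. Then
\begin{equation}\label{eq:level}
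\rho(x,y)=f(x,y)\quad\text{if $x,y$ lie in different $f$-clusters and }\lv(x)\le\lv(y).
\end{equation}
Nothing is required of $\rho(x,y)$ when $\lv(x)>\lv(y)$.

For $\sigma\in\Sigma$, let $R_\sigma=\{(x,y):x\neq y,\ \rho(x,y)=\sigma\}$. Call a partition \emph{strongly tuned} if it is tuned for every $R_\sigma$ and $\rho(x,x)$ is constant on each block. It is then tuned for every Boolean combination of the $R_i$ and equality. Call a function \emph{elementary} if it is bounded by a tower of exponentials of fixed height. The next argument is in the spirit of the cluster and sum theorems of \cite{SS16} and \cite{Sha22}.

\begin{theorem}\label{thm:suff}
For all $k,n$ there is an elementary $\tau$ such that every partition of a frame in $\T(k,n)$ into at most $m$ blocks has a strongly tuned refinement with at most $\tau(m)$ blocks.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Suppose $\tau$ works for $\T(k,n)$. Take a frame in $\T(k,n+1)$, witnessed by $f$ with coloring $c$, and a partition into $m$ blocks. Let $c_0(x)$ record the block of $x$, $c(x)$, and $\lv(x)$.

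We assign labels $\ell(x)$ by recursion on the level. Suppose that the levels below $j$ have been labeled with $n_j$ labels. For $x$ of level $j$, put
\[
c_1(x)=\bigl(c_0(x),\ \{(\rho(x,y),\ell(y)):\lv(y)<j\}\bigr).
\]
This takes at most $m_j=mk\,2^{|\Sigma|n_j}$ values. In each $f$-cluster $C$ of level $j$, refine the partition given by $c_1$ to one that is strongly tuned in $C$, and number its blocks by positive integers up to $\tau(m_j)$. The \emph{diagram} of $C$ lists the numbers used, the values of $c_1(x)$ and $\rho(x,x)$ on each block, and the triples $(p,\sigma,q)$ such that the points of block $p$ have $R_\sigma$-successors in block $q$. For $x\in C$, let $\ell(x)$ consist of this diagram and the number of the block of $x$. The number of new labels is elementary in $m_j$. As there are at most $k$ levels, the total number of labels is elementary in $m$.

It remains to check that the partition by labels is tuned for $R_\sigma$. Let $\ell(x)=\ell(x')$ and $xR_\sigma y$, and let $C,C'$ be the $f$-clusters of $x,x'$. If $\lv(y)<\lv(x)$, a suitable $y'$ exists because $c_1(x)=c_1(x')$. If $y\in C$, it exists because $C$ and $C'$ have the same diagram. Otherwise $\sigma=f(x,y)$ by \eqref{eq:level}. If $y\notin C'$, put $y'=y$. If $y\in C'$, then $C\ne C'$, and we take $y'\in C$ with $\ell(y')=\ell(y)$. In both cases $y'\notin C'$, so \eqref{eq:level} gives $\rho(x',y')=f(x',y')=f(x,y)=\sigma$.
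\end{proof}

\subsection{A necessary condition}

\begin{definition}
A \emph{pattern} is a set $T$ of \emph{columns} with three functions $\pi^<,\pi^=,\pi^>:T^2\to\Sigma$. An \emph{array} for it, with $n$ rows, is a family of distinct points $a_i^t$ ($1\le i\le n$, $t\in T$) of a frame such that
\[
\rho(a^s_i,a^t_j)=
\begin{cases}
\pi^<(s,t)&\text{if }i<j,\\
\pi^=(s,t)&\text{if }i=j,\\
\pi^>(s,t)&\text{if }i>j.
\end{cases}
\]
A pattern \emph{occurs} in $\C$ if each of its restrictions to finitely many columns has arrays with arbitrarily many rows in members of $\C$.

There is an \emph{edge} $s\to t$ if $\pi^<(s,t),\pi^=(s,t),\pi^>(s,t)$ are not all equal. It is an \emph{order edge} if $\pi^<(s,t)\ne\pi^>(s,t)$. Paths, clusters and depth in a pattern refer to $\to$.
\end{definition}

Thus in the unimodal case an edge says that the relation from one column to another is a matching, the complement of a matching, or a comparison of row numbers. The last case is that of an order edge.

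\begin{definition}
A class $\C$ is \emph{tame} if there is $d\ge1$ such that in every pattern occurring in $\C$:
\begin{enumerate}
\item[(T1)] there is no irreducible path of length $d$;
\item[(T2)] no order edge has both ends in one cluster. In particular, no loop is an order edge.
\end{enumerate}
\end{definition}

Tameness depends only on the finite subframes of members of $\C$.

\begin{theorem}\label{thm:nec}
If the finite subframes of members of $\C$ are uniformly tunable, then $\C$ is tame.
\end{theorem}

\begin{proof}
Let these subframes be $\tau$-tunable.

(T1) Let $t_d\to\dots\to t_0$ be an irreducible path in an occurring pattern, and take an array for these columns with $2d+2$ rows. We choose two points $u_n,v_n$ in each column $t_n$. Let $u_0,v_0$ lie in the first and last rows. If $u_{n-1},v_{n-1}$ lie in rows $i<j$, let $u_n,v_n$ lie in rows $i+1,j-1$ when $t_n\to t_{n-1}$ is an order edge, and in rows $i,j$ otherwise. Then for $l\ge n\ge 1$ and $x\in\{u_l,v_l\}$,
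\[
\rho(x,u_{n-1})\ne\rho(x,v_{n-1})\quad\text{iff}\quad l=n.
\]
In the subframe on the chosen points, take a tuned refinement of the partition $\{u_0\}$, $\{v_0\}$, $\{u_1,\dots,u_d\}$, $\{v_1,\dots,v_d\}$. By \eqref{eq:single} and induction on $n$, all $\{u_n\}$ and $\{v_n\}$ are blocks. Hence $2d+2\le\tau(4)$, which bounds $d$.

(T2) Suppose that an occurring pattern has a path $t_r\to\dots\to t_0$, where $r\ge0$, and an order edge $t_0\to t_r$. Take an array for these columns with more than $\tau((r+1)(r+2))$ rows, and write $a^s_i$ for $a^{t_s}_i$. After reversing the rows if necessary, one of the relations $R$ of the frame is such that $a^0_iRa^r_j$ holds for $i>j$ and fails for $i<j$.

Partition the array by column and by row number modulo $r+2$, and take a tuned refinement $\sim$ with fewer blocks than there are rows. Each column then contains a block with more than one point. Let $m_s$ be the least $m$ such that $\{a^s_m\}$ is not a block. Then $a^s_{m_s}\sim a^s_{m'_s}$ for some $m'_s\ge m_s+2$.

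Let $s\ge1$. If both $\{a^{s-1}_{m_s}\}$ and $\{a^{s-1}_{m_s+1}\}$ were blocks, \eqref{eq:single} would give $\pi^==\pi^>$ and $\pi^<=\pi^>$ at $(t_s,t_{s-1})$. So $m_{s-1}\le m_s+1$, and therefore $m_0\le m_r+r$.

On the other hand, $a^0_{m_0'}Ra^r_{m_0+1}$, so $a^0_{m_0}Ra^r_j$ for some $a^r_j\sim a^r_{m_0+1}$. Then $j\le m_0$ and $j\equiv m_0+1\pmod{r+2}$. Hence $m_r\le j\le m_0-r-1$, a contradiction.
\end{proof}

\section{A semantic characterization of local finiteness}\label{sec:main}

We now prove that tame classes have bounded flip rank. In Sections~\ref{sec:ramsey}--\ref{sec:generic}, $\C$ is a tame class and $d$ is as in (T1). We enlarge $\C$ by every frame whose finite subframes all embed in members of $\C$. This does not change the occurring patterns, and it makes $\C$ a first-order axiomatizable class closed under subframes.

\subsection{Flips in a tame class}\label{sec:ramsey}

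Our first aim is to bound the depth and the irreducible paths of all flips with a given number of colors. We begin with a version of the Ramsey argument of Galvin, Rival and Sands \cite{GRS82}.

\begin{lemma}\label{lem:ramsey}
Let $x_0,x_1,\dots$ be an infinite path whose irreducible subpaths have bounded length, and let $\chi$ be a finite coloring of the ordered pairs of its points. Then there is an infinite subpath that is a concatenation of tuples $B_0,B_1,\dots$ of a common size $b\geq 1$ with the following property. For $1\le s,t\le b$, the color $\chi(B_i(s),B_j(t))$ depends only on $s$, $t$, and whether $j-i$ is at most $-2$, equal to $-1$, $0$ or $1$, or at least $2$.
\end{lemma}

\begin{proof}
For $i<j$, let $P(i,j)$ be a shortest subpath from $x_i$ to $x_j$ with its last point removed. These tuples have bounded size. Color each four-element subset of $\omega$ by the sizes of the six tuples $P(i,j)$ it determines and by all values of $\chi$ between their entries. Ramsey's theorem gives a homogeneous set $n_0<n_1<\cdots$. Put $B_i=P(n_i,n_{i+1})$.
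\end{proof}

\begin{lemma}\label{lem:prog}
For all $k,w$ there is a common bound on the lengths of $w$-progressive $D_f$-paths, where $f$ ranges over $k$-templates on members of $\C$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some member of $\C$ has a $k$-template $f$, with coloring $c$, and an infinite $w$-progressive $D_f$-path.

Suppose first that this path has arbitrarily long irreducible subpaths. From such a subpath, cut out many segments of $d+1$ consecutive points, more than $w+1$ steps apart. There are no $D_f$-edges between different segments. Hence segments that agree in their colors and their internal values of $\rho$ form the rows of an array in which $\pi^<$ and $\pi^>$ are both given by $f$. There are finitely many patterns with $d+1$ columns, so one of these patterns occurs in $\C$. Its edges between distinct columns are the $D_f$-edges of a segment, contrary to (T1).

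So the irreducible subpaths have length at most some $e$. Apply Lemma~\ref{lem:ramsey} with $\chi(x,y)=(c(x),c(y),\rho(x,y))$. In the resulting path, a shortest subpath from $B_0$ to $B_{e+1}$ has at most $e$ steps. It therefore contains an edge $B_i(s)\,D_f\,B_j(t)$ with $j\ge i+2$, and by homogeneity this edge is present whenever $j\ge i+2$. There is no edge from $B_j$ to $B_i$ for $j\ge i+2$, by homogeneity and because the path is $w$-progressive.

The tuples $B_{3i}B_{3i+1}$ ($i<\omega$) are thus the rows of an infinite array with columns $1,\dots,2b$ in which $\pi^>$ is given by $f$. Every $D_f$-edge inside a row is an edge of this pattern, so there is a path from column $t$ to column $b+s$. But $b+s\to t$ is an order edge, contrary to (T2).
\end{proof}

\begin{lemma}\label{lem:patdepth}
There is $h$ such that every pattern occurring in $\C$ has depth at most $h$.
\end{lemma}

\begin{proof}
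Otherwise, by Lemma~\ref{lem:chain}, occurring patterns contain arbitrarily long $d$-progressive paths. By K\"onig's lemma, some occurring pattern contains an infinite one. By (T1), Lemma~\ref{lem:ramsey} applies to it with $\chi=\pi^=$. We obtain a $d$-progressive path $t_0,t_1,\dots$, a number $b$, and a function $\gamma(j,i)$ depending only on the residues of $j,i$ modulo $b$, such that $\pi^=(t_j,t_i)=\gamma(j,i)$ for $j\ge i+2b$. Put $w=\max(d,2b)$. For $j>i+w$ there is no edge $t_j\to t_i$, so all three values at $(t_j,t_i)$ equal $\gamma(j,i)$.

Given $n$, take an array for $t_0,\dots,t_n$ with $2n+1$ rows. Start in the middle row and, moving by at most one row at each step, choose $x_i$ in column $t_i$ so that $\rho(x_i,x_{i+1})\ne\gamma(i,i+1)$. This is possible since $t_i\to t_{i+1}$. On the subframe $\{x_0,\dots,x_n\}$, the function $f(x_i,x_j)=\gamma(i,j)$ is a $b$-template, and $x_0,\dots,x_n$ is a $w$-progressive $D_f$-path. For large $n$ this contradicts Lemma~\ref{lem:prog}.
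\end{proof}

\begin{lemma}\label{lem:flips}
For each $k$ there is $e(k)$ such that, for every $k$-template $f$ on a member of $\C$, the depth of $D_f$ and the lengths of its irreducible paths are at most $e(k)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:prog}, it is enough to bound the irreducible paths. Suppose they are unbounded, and let $h$ be as in Lemma~\ref{lem:patdepth}. From a long irreducible $D_f$-path, cut out many disjoint, nonadjacent segments of $hd+1$ consecutive points. By Ramsey's theorem, arbitrarily many such segments have the same colors and form the rows of an array. By irreducibility, $\pi^<$ is given by $f$. One of the finitely many patterns arising in this way occurs in $\C$.

Its columns form a path that meets at most $h$ clusters, so some $d+1$ consecutive columns lie in one cluster. On them $\pi^>=\pi^<$ by (T2). Hence the edges between these columns, apart from loops, are exactly the $D_f$-edges of a row. They form an irreducible path of length $d$, contrary to (T1).
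\end{proof}

\subsection{A limit frame}

For a finite set $S$ of points, let $c_S(x)=(\rho(x,s),\rho(s,x))_{s\in S}$. A \emph{template over $S$} has the form $\gamma(c_S(x),c_S(y))$, where $\gamma$ is defined on all pairs from $(\Sigma^2)^S$. There are finitely many such $\gamma$, and each defines a template on every frame containing $S$. A template over an infinite set is a template over one of its finite subsets.

\begin{lemma}\label{lem:limit}
If $\C$ has unbounded flip rank, then there are a frame $M\in\C$ and subsets $Z_0\supseteq Z_1\supseteq\cdots$ of $M$, each with at least two points, such that for every template $f$ over $M$, infinitely many $Z_l$ are $f$-connected.
\end{lemma}

\begin{proof}
Let $Z$ be a subset of a frame $X\in\C$. Call $Z$ \emph{$(k,0)$-small} if $|Z|\le1$. Call it \emph{$(k,n+1)$-small} if there is a template $f$ over at most $k$ points of $X$ such that all $f$-clusters of $Z$ are $(k,n)$-small. This notion is monotone in $k$ and $n$. Call $Z$ \emph{large} if it is not $(n,n)$-small for any $n$.

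Lemma~\ref{lem:flips} has two consequences. First, the flip rank of a $(k,n)$-small set is bounded in terms of $k$ and $n$. Second, reachability under $D_f$ within $Z$ is witnessed by paths of bounded length. So if $Z$ is first-order definable with parameters, the $f$-cluster in $Z$ of a point is definable, uniformly in the point and in the parameters of $Z$ and $f$. By induction on $n$, being $(k,n)$-small is therefore a first-order condition on the parameters of $Z$, uniformly over $\C$.

By compactness there is an $\omega$-saturated $X\in\C$ that is large. Let $Z\subseteq X$ be large and definable, and let $f$ be a template over a finite $S\subseteq X$. For each $n\ge|S|$, some $f$-cluster of $Z$ is not $(n,n)$-small. By saturation, some $f$-cluster of $Z$ is large.

Now construct large definable sets $X=X_0\supseteq X_1\supseteq\cdots$ and countable elementary substructures $M_0\subseteq M_1\subseteq\cdots$ of $X$. Let $M_l$ contain the parameters of $X_l$, and let $X_{l+1}$ be a large $f_l$-cluster of $X_l$, where $f_l$ is a template over $M_l$. By the usual bookkeeping, every template over $M=\bigcup_lM_l$ can be made to appear infinitely often as $f_l$. Since $M$ is an elementary substructure of $X$, the sets $Z_l=X_l\cap M$ are as required.
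\end{proof}

\subsection{Generic points}\label{sec:generic}

We show that the conclusion of Lemma~\ref{lem:limit} is impossible. Suppose that $M$ and $(Z_l)$ are as stated there. Expand $M$ by names for all its elements and all finitary relations on it, and let $N$ be an $\omega$-saturated elementary extension. As a frame, $N$ belongs to $\C$. Formulas now refer to the expanded language. The type $\tp(\bar a)$ of an $n$-tuple from $N$ can be identified with the ultrafilter of those $W\subseteq M^n$ whose name $\bar a$ satisfies.

Let $Y\subseteq N$ be the intersection of the interpretations of the $Z_l$.

\begin{lemma}\label{lem:Y}
$Y$ is nonempty, disjoint from $M$, and $f$-connected for every template $f$ over $M$.
\end{lemma}

\begin{proof}
By saturation, $Y$ has at least two points. Given $f$, Lemma~\ref{lem:flips} provides $e$ such that, for infinitely many $l$, any two points of $Z_l$ are joined within $Z_l$ by a $D_f$-path of length at most $e$. This transfers to $N$, and by saturation to $Y$. Finally, for $m\in M$ consider the template $f(x,y)=\rho(m,y)$ over $\{m\}$. No $D_f$-edge leaves $m$, so $m\notin Y$.
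\end{proof}

Call a tuple $\bar b$ \emph{generic} over a finite $A\subseteq N$ if every formula with parameters in $A$ that $\bar b$ satisfies has a solution in $M$. This is the standard notion of finite satisfiability, or coheir independence. It is expressed by a set of formulas over $A$, namely the negations of those with no solution in $M$. It passes to subtuples and to subsets of $A$, and it always holds when $A=\varnothing$. The following facts are also standard.

\begin{lemma}\label{lem:generic}\
\begin{enumerate}
\item Let $p(\bar y,\bar z)$ be a type, and let $\bar b$ realize its restriction to $\bar y$ and be generic over $A$. Then some $\bar b\bar c$ realizes $p$ and is generic over $A$. In particular, every type has a realization generic over $A$.
\item If $\bar b$ is generic over $A$ and $\bar c$ is generic over $A\bar b$, then $\bar b\bar c$ is generic over $A$.
\item If $\bar b$ is generic over $\bar a$, then $W(\bar a,\bar b)$ holds iff the set of tuples $\bar m$ from $M$ with $W(\bar a,\bar m)$ belongs to $\tp(\bar b)$. Hence $\tp(\bar a\bar b)$ is determined by $\tp(\bar a)$ and $\tp(\bar b)$.
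\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, by saturation, there are $W\in p$ and a formula $\varphi(\bar y,\bar z)$ over $A$ with no solution in $M$ such that $\bar b$ satisfies $\exists\bar z\,W\wedge\forall\bar z\,(W\to\varphi)$. Then so does some $\bar m$ from $M$. A witness in $M$ for $\exists\bar z\,W(\bar m,\bar z)$ gives a solution of $\varphi$ in $M$.

(2) In a formula satisfied by $\bar b\bar c$, replace first $\bar c$ and then $\bar b$ by tuples from $M$.

(3) Let $B$ be the set in question. The formula $\neg(W(\bar a,\bar y)\leftrightarrow B(\bar y))$ has no solution in $M$, so $\bar b$ does not satisfy it.
\end{proof}

We make $Y$ the set of columns of a pattern. For $u,v\in Y$ put $\pi^=(u,v)=\rho(u,v)$ and
\begin{align*}
\pi^<(u,v)=\sigma&\quad\text{iff}\quad\{m\in M:\rho(u,m)=\sigma\}\in\tp(v),\\
\pi^>(u,v)=\sigma&\quad\text{iff}\quad\{m\in M:\rho(m,v)=\sigma\}\in\tp(u).
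\end{align*}
The last two values depend only on $\tp(u)$ and $\tp(v)$. By Lemma~\ref{lem:generic}(3), and since $Y\cap M=\varnothing$, if $v$ is generic over $u$ then
\begin{equation}\label{eq:gen}
u\ne v,\qquad\rho(u,v)=\pi^<(u,v),\qquad\rho(v,u)=\pi^>(v,u).
\end{equation}
Given a tuple of distinct columns, take successive realizations of its type, each generic over the preceding ones. By \eqref{eq:gen} they are the rows of an array. So \emph{this pattern occurs in $\C$}. In the rest of this subsection, edges, paths and clusters are those of this pattern.

\begin{lemma}\label{lem:cross}
If $a,b\in Y$ and $b$ is generic over $a$, then $a$ and $b$ lie in different clusters.
\end{lemma}

\begin{proof}
Whether $u\to v$ depends only on $\tp(uv)$. By saturation, so does whether $u$ and $v$ lie in one cluster. Suppose that $a$ and $b$ do. Put $a_0=a$, let $a_1$ realize $\tp(a)$ generically over $a_0$, and let $b'$ realize $\tp(b)$ generically over $a_0a_1$. Both $a_0b'$ and $a_1b'$ have the type of $ab$, so $a_0$ and $a_1$ lie in one cluster. Fix a path $P_0$ from $a_0$ to $a_1$, regarded as a tuple.

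We construct tuples $P_i$ of the same type as $P_0$, with ends $a_i$ and $a_{i+1}$, such that $P_i$ is generic over $P_0\dots P_{i-2}$ and $a_{i+1}$ is generic over $P_0\dots P_{i-1}$. Given $P_0,\dots,P_{i-1}$, let $a_{i+1}$ realize $\tp(a)$ generically over them. By Lemma~\ref{lem:generic}(2,3), the pair $a_ia_{i+1}$ is generic over $P_0\dots P_{i-2}$ and has the type of $a_0a_1$. Lemma~\ref{lem:generic}(1) now supplies $P_i$.

Each $P_i$ is a path, and all of them lie in one cluster. If $u\in P_i$ and $v\in P_j$ with $j\ge i+2$, then $u\ne v$ and $\pi^=(u,v)=\pi^<(u,v)=\pi^>(u,v)$, by \eqref{eq:gen} and (T2). So there is no edge $u\to v$. Consequently a shortest path from $a_0$ to $a_{d+1}$ within $\bigcup_iP_i$ has length at least $d$, contrary to (T1).
\end{proof}

By Lemma~\ref{lem:patdepth}, there is a cluster $C\subseteq Y$ that no edge leaves. Together with (T2), this gives
\begin{equation}\label{eq:sym}
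\pi^<(u,v)=\pi^>(u,v)\qquad\text{for all }u\in C,\ v\in Y.
\end{equation}
Fix $a\in C$. Call a subset of $N$ \emph{closed} if it is an intersection of sets definable with the parameter $a$.

\begin{lemma}\label{lem:template}
For every closed $U\subseteq C$ there is a template $f$ over $M$ such that, for all $u\in U$ and $v\in Y-\{u\}$, we have $u\to v$ iff $uD_fv$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, it is enough to find a template over $M$ that agrees with $\pi^<$ on $U\times Y$. Suppose there is none. Then for each finite $S\subseteq M$ there are $u,u'\in U$ and $v,v'\in Y$ with
\[
c_S(u)=c_S(u'),\qquad c_S(v)=c_S(v'),\qquad\pi^<(u,v)\ne\pi^<(u',v').
\]
Replace $v$ and $v'$ by realizations of their types that are generic over $auu'$. This preserves the displayed conditions, and by \eqref{eq:gen} it gives $\rho(u,v)\ne\rho(u',v')$.

By saturation, there are $u,u'\in U$ and $v,v'\in Y$ such that each of $v,v'$ is generic over $a$, $\rho(u,v)\ne\rho(u',v')$, and
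\[
\rho(u,m)=\rho(u',m),\qquad\rho(m,v)=\rho(m,v')\qquad\text{for all }m\in M.
\]
By Lemma~\ref{lem:cross}, $v,v'\notin C$. So no edge leads from $u$ or $u'$ to $v$ or $v'$. Using the definitions of $\pi^<$ and $\pi^>$, we obtain the contradiction
\[
\rho(u,v)=\pi^<(u,v)=\pi^<(u',v)=\pi^>(u',v)=\pi^>(u',v')=\rho(u',v').\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:structure}
Every tame class has bounded flip rank.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:limit} we are in the situation above. Let $C_r$ be the set of points of $Y$ reachable from $a$ in at most $r$ steps. Then $C_r\subseteq C$, and $C_d=C$ by (T1). The set $C_0=\{a\}$ is closed. If $C_r$ is closed and $f$ is the template provided for it by Lemma~\ref{lem:template}, then
\[
C_{r+1}=\{v\in Y:\ u=v\text{ or }uD_fv\text{ for some }u\in C_r\},
\]
which is closed by saturation. Hence $C$ is closed.

Lemma~\ref{lem:template} now gives a template $f$ over $M$ such that no $D_f$-edge leads from $C$ to $Y-C$. Since $Y$ is $f$-connected, $C=Y$. But $Y$ contains a realization of $\tp(a)$ that is generic over $a$, contrary to Lemma~\ref{lem:cross}.
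\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:classes}
For any class $\C$ of Kripke frames, the following are equivalent:
\begin{enumerate}
\item $\Log\C$ is locally tabular.
\item $\C$ is tame.
\item $\C$ has bounded flip rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sub} and Theorem~\ref{thm:nec} give $(1)\Rightarrow(2)$. Theorem~\ref{thm:structure} gives $(2)\Rightarrow(3)$. Theorem~\ref{thm:suff} and Lemma~\ref{lem:tuned} give $(3)\Rightarrow(1)$.
\end{proof}

The corresponding statement for logics needs no completeness assumption.

\begin{theorem}\label{thm:main}
For any normal logic $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is locally tabular.
\item $\D(L)$ is tame.
\item $\D(L)$ has bounded flip rank.
\item $L$ is the logic of a class of finite frames of bounded flip rank.
\end{enumerate}
\end{theorem}

\begin{proof}
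Again Lemma~\ref{lem:sub} and Theorems~\ref{thm:nec} and~\ref{thm:structure} give $(1)\Rightarrow(2)\Rightarrow(3)$. If (3) holds, then $\Log\D(L)$ is locally tabular, and so is its extension $L$. Finally, $(1)\Leftrightarrow(4)$ follows from Theorem~\ref{thm:classes}, because locally tabular logics have the finite model property.
\end{proof}

For transitive logics this is the Segerberg--Maksimova theorem. We saw that bounded depth gives bounded flip rank, and the converse is Lemma~\ref{lem:flips} for the constant template $\varnothing$.

\begin{corollary}\label{cor:general}\
\begin{enumerate}
\item In a locally finite variety of modal algebras, the size of the free $n$-generated algebra is an elementary function of $n$.
\item Every finitely axiomatizable locally tabular logic is decidable in elementary time.
\item The canonical extensions of the members of a locally finite variety of modal algebras generate a locally finite variety.
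\item $\Log\C$ is locally tabular iff the logic of the finite subframes of members of $\C$ is locally tabular.
\item If $\Log\C$ is locally tabular, it remains so when the frames in $\C$ are expanded by all Boolean combinations of the $R_i$ and equality.
\end{enumerate}
\end{corollary}

\begin{proof}
If $L$ is locally tabular, its finite frames are $\tau$-tunable for an elementary $\tau$, by Theorems~\ref{thm:classes} and~\ref{thm:suff}. The count in Lemma~\ref{lem:tuned} gives (1). Moreover, a nontheorem in $n$ variables is refuted on a frame for $L$ with at most $\tau(2^n)$ points, so exhaustive search gives (2). Item (3) says that $\Log\D(L)$ is locally tabular. Item (4) holds because tameness depends only on finite subframes. Item (5) holds because the partitions in Theorem~\ref{thm:suff} are strongly tuned.
\end{proof}

\section{Local finiteness in \texorpdfstring{$\mathbf{KTB}$, $\mathbf{S5}_2$, and $\mathbf{MS4}$}{KTB, S52, and MS4}}\label{sec:app}

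\subsection{Symmetric frames and modal depth}

Recall that $\msf{KB}$ is the unimodal logic of symmetric frames and $\msf{KTB}$ is that of reflexive symmetric frames. We regard these frames as graphs by ignoring loops. A \emph{tree-model} of height $n$ for a finite graph is a rooted tree whose leaves, all at distance $n$ from the root, are the vertices. The leaves are colored so that adjacency of two distinct vertices depends only on their colors and their distance in the tree. A class has \emph{bounded shrub-depth} if its members have tree-models of bounded height with boundedly many colors \cite{Gan19}.

\begin{theorem}\label{thm:ktb}
An extension of $\msf{KB}$, and in particular of $\msf{KTB}$, is locally tabular iff it is the logic of a class of finite symmetric frames of bounded shrub-depth.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to compare the two parameters on finite symmetric frames.

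A frame with a tree-model of height $n$ and $k$ colors lies in $\T(k,n)$, by induction on $n$. Indeed, let $f$ be a symmetric $k$-template describing adjacency at distance $2n$. Then $D_f$ is symmetric, so its depth is $1$. Each $f$-cluster lies below a single child of the root, and so has a tree-model of height $n-1$.

Conversely, take a frame in $\T(k,n+1)$, witnessed by $f$ with coloring $c$. By induction its $f$-clusters have tree-models of height $n$ with boundedly many colors. Attach these to a new root. Add to the color of each leaf $x$ the values $c(x)$ and $\lv(x)$ and the adjacency rule of the tree-model it came from. Within a cluster, adjacency is determined as before. Between clusters, it is determined by \eqref{eq:level} and symmetry.
\end{proof}

A logic has \emph{finite modal depth} if, for some $n$, every formula is equivalent in it to a formula of modal depth at most $n$. This implies local tabularity. The converse fails for the complement of a perfect matching.

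\begin{theorem}\label{thm:md}
There is a locally tabular extension of $\msf{KTB}$ that does not have finite modal depth.
\end{theorem}

\begin{proof}
Let $X=\{x_i,y_i:i<\omega\}$, and let $R$ contain all pairs except $(x_i,y_i)$ and $(y_i,x_i)$. The flip by the constant template $I$ is a perfect matching. So $(X,R)\in\T(1,2)$, and its logic is locally tabular.

Let $p_0$ be true exactly at $x_0$, and $p_{i+1}$ exactly at $y_i$ and $x_{i+1}$. Put $\varphi_0=p_0$ and $\varphi_{i+1}=p_{i+1}\wedge\lozenge\varphi_i$. By induction, $\varphi_i$ is true exactly at $x_i$.

Let $\Pi_n$ be the partition whose blocks are the pairs $\{y_i,x_{i+1}\}$ for $i\ge n$ and the singletons of the remaining points. If a block $B$ of $\Pi_n$ is a pair, then $\lozenge B=X$. If it is a singleton, then $\lozenge B$ omits just one point, which is $x_i$ or $y_i$ with $i\le n$. In both cases $\lozenge B$ is a union of blocks of $\Pi_{n+1}$. By induction, every formula of modal depth at most $n$ defines a union of blocks of $\Pi_n$. Since $\varphi_{n+1}$ does not, it is equivalent to no such formula.
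\end{proof}

\subsection{A syntactic criterion for local finiteness}

A frame has the \emph{reducible path property} $\mathrm{RP}_m$ if the union of its relations has no irreducible path of length $m+1$. We use two known facts (\cite{SS16}, \cite{SS24}; see also \cite[Sec.~4.3]{Mea24}). There is a Sahlqvist formula $\msf{rp}_m$ that is valid on a Kripke or descriptive frame iff the frame satisfies $\mathrm{RP}_m$. Every locally tabular logic contains some $\msf{rp}_m$.

The frames underlying descriptive $\msf{S5}_2$-frames carry two equivalence relations.

\begin{lemma}\label{lem:s52}
The class of frames $(X,E_1,E_2)$ with two equivalence relations that satisfy $\mathrm{RP}_m$ is tame, and hence uniformly tunable.
\end{lemma}

\begin{proof}
Consider an occurring pattern, and suppose that $i\in\pi^<(s,t)$. In an array with four rows, $a^s_1,a^s_2,a^s_3$ are all $E_i$-related to $a^t_4$, and $a^s_1E_ia^t_2$. Hence $i$ belongs to $\pi^=(s,t)$, $\pi^>(s,t)$ and $\pi^<(s,s)$. The same argument applies with the rows reversed. So there are no order edges, and (T2) holds.

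Call a column $s$ \emph{$i$-spread} if $i\notin\pi^<(s,s)$, that is, if its points lie in different $E_i$-classes. By the preceding paragraph and transitivity, $s\to t$ iff there is $i\in\pi^=(s,t)$ such that $s$ is $i$-spread. In that case $t$ is $i$-spread too, and we speak of an $i$-edge.

If $s\to t$ and $t\to u$ are $i$-edges, so is $s\to u$. Thus $1$-edges and $2$-edges alternate along an irreducible path, and its interior columns are both $1$-spread and $2$-spread. Between such columns there is an edge iff $\pi^=$ is nonempty. So in any one row they form an irreducible path for $E_1\cup E_2$. This proves (T1) with $d=m+3$. Uniform tunability follows from Theorem~\ref{thm:classes} and Lemma~\ref{lem:tuned}.
\end{proof}

We recall from \cite{Mea24} that a descriptive $\msf{MS4}$-frame $(X,R,E)$ has a quasi-order $R$ and an equivalence relation $E$ such that $xEyRz$ implies $xRy'Ez$ for some $y'$. The logic $\msf{MS4B}$ adds the Barcan axiom $\lozenge\exists p\to\exists\lozenge p$, which says that $xRyEz$ implies $xEy'Rz$ for some $y'$. The suffix $[n]$ bounds the depth of $R$ by $n$.

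\begin{theorem}\label{thm:rp}
An extension of $\msf{S5}_2$, $\msf{MS4}[2]$, or $\msf{MS4B}[3]$ is locally tabular iff it contains $\msf{rp}_m$ for some $m$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof, so let $\msf{rp}_m\in L$. For $\msf{S5}_2$, apply Lemma~\ref{lem:s52} and Theorem~\ref{thm:main}.

In the other two cases, let $(X,R,E)\in\D(L)$. A point $y$ is reachable from $x$ under $R\cup E$ iff $xRzEy$ for some $z$. So a chain of $(R\cup E)$-clusters lifts to a chain of $R$-clusters, and $R\cup E$ has depth at most $3$. In view of the constant template $\varnothing$, it suffices to bound the flip rank of the $(R\cup E)$-clusters. By Lemma~\ref{lem:tuned} and Theorem~\ref{thm:classes}, it suffices to show that they are uniformly tunable. Let $Z$ be such a cluster, with a given finite partition.

Suppose that $Z$ has at most $m+1$ classes of $E$. Refine the partition by these classes, and then to a partition tuned for $R$, using Theorem~\ref{thm:suff} for quasi-orders of depth at most $3$. The result is also tuned for $E$.

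Now suppose that $Z$ has at least $m+2$ classes of $E$. Call an $R$-cluster of $Z$ \emph{extreme} if it is maximal in $Z$ or, in the case of $\msf{MS4B}[3]$, maximal or minimal in $Z$. Call its points extreme as well. For $x,y\in Z$ there is $z\in Z$ with $xRzEy$, and in the Barcan case also $z'\in Z$ with $yEz'Rx$. Hence each extreme cluster meets every $E$-class in $Z$. If $K_0,\dots,K_{m+1}$ were distinct maximal clusters and $J_0,\dots,J_{m+1}$ distinct $E$-classes, then points chosen from
\[
K_0\cap J_0,\quad K_1\cap J_0,\quad K_1\cap J_1,\quad K_2\cap J_1,\quad\dots
\]
would violate $\mathrm{RP}_m$. In the Barcan case the same applies to minimal clusters. So there are at most $2m+2$ extreme clusters.

Let $R'$ be the union of the identity on $Z$ and the restriction of $R$ to the nonextreme points. By the bound on depth, $R'$ is an equivalence relation. The interior points of an irreducible path for $R'\cup E$ are nonextreme, since two consecutive $E$-steps can be shortened. They therefore form an irreducible path for $R\cup E$. Thus $(Z,R',E)$ satisfies $\mathrm{RP}_{m+2}$.

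Refine the given partition by recording which extreme clusters each point sees and which ones see it. By Lemma~\ref{lem:s52}, refine it further to a partition $\sim$ of bounded size that is tuned for $R'$ and $E$. Let $x'\sim x$ and $xRy$. If $x$ or $y$ is extreme, then $x'Ry$. Otherwise $xR'y$, and so $x'Ry'$ for some $y'\sim y$. Hence $\sim$ is tuned for $R$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Neither $\msf{MS4}[3]+\msf{rp}_9$ nor $\msf{MS4B}[4]+\msf{rp}_9$ is locally tabular.
\end{theorem}

\begin{proof}
We use a top and a bottom cluster, as in the translations of \cite{BM23} and \cite{Mea24}. Let $X$ be the union of the $E$-classes $\{z_i,a_i,b_i,t_i\}$, $i<\omega$. Let $R$ be the least reflexive relation such that each $z_i$ sees every point, every point sees each $t_i$, and $a_iRb_j$ whenever $i\ne j+1$. Then $R$ is a quasi-order of depth $4$ and both compositions of $R$ and $E$ are total. So this is a frame for $\msf{MS4B}[4]$. Deleting the $z_i$ leaves a frame for $\msf{MS4}[3]$.

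In an irreducible path $x_0,\dots,x_{10}$, none of $x_2,\dots,x_8$ could be a $t_i$ or a $z_i$. These points would then alternate between $A=\{a_i:i<\omega\}$ and $B=\{b_i:i<\omega\}$. The first of them in $A$ would precede three points of $B$ and see only one of them, which is impossible. So both frames satisfy $\mathrm{RP}_9$.

In both frames, $A-\lozenge\{b_i\}=\{a_{i+1}\}$ and $B\cap\exists\{a_{i+1}\}=\{b_{i+1}\}$. Hence $A$, $B$ and $\{b_0\}$ generate an infinite algebra.
\end{proof}

Thus the reducible path property characterizes local tabularity above $\msf{MS4}[n]$ exactly when $n\le2$, and above $\msf{MS4B}[n]$ exactly when $n\le3$. Theorem~\ref{thm:main} applies in every depth.

\section{Conclusion}\label{sec:concl}

The frames of a locally tabular transitive logic consist of boundedly many layers of clusters. Theorem~\ref{thm:main} shows that flipping, together with a bounded iteration of the same construction, accounts for every other locally tabular normal logic.

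Three questions seem natural. First, the proof of Theorem~\ref{thm:structure} uses compactness and gives no explicit bound on the flip rank. A finitary proof could give explicit heights for the towers in Corollary~\ref{cor:general}. Second, by Theorem~\ref{thm:md} finite modal depth is strictly stronger than local tabularity, and we do not know which classes of bounded flip rank have it. Third, a description of the locally tabular intermediate logics must take a different form, since chains have unbounded flip rank while G\"odel--Dummett logic is locally tabular. We do not know whether a comparable structure theorem holds for Heyting algebras or for monadic Heyting algebras.

\end{document}
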